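# A short proof of the Li–Qin theorems on incidence Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Qin constructed a loop algebra action on the equivariant cohomology of the incidence Hilbert schemes of the plane. They also proved that an algorithm expresses the resulting basis in the fixed-point basis. We derive both theorems from the fact that the translation operator is a Cauchy matrix in the fixed-point basis. No Heisenberg relation is assumed or checked geometrically, and the algorithm becomes a closed formula.

## 1. The theorem

Let $T=\mathbb C^*$ act on $S=\operatorname{Spec}\mathbb C[w,z]$, with weights $1,-1$ on the functions $w,z$. Write $H_T^*(\mathrm{pt})=\mathbb C[t]$. The line $C=\{w=0\}$ has class $-t$.

Put $X_n=S^{[n]}$ and $Y_n=S^{[n,n+1]}$. For a nested pair $(\xi,\xi')\in Y_n$, let $f(\xi,\xi')=\xi$ and $g(\xi,\xi')=\xi'$. Its *marked point* $\rho(\xi,\xi')$ is the support of $I_\xi/I_{\xi'}$. Set
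$$\mathbb H=\bigoplus_{n\ge0} H_T^{2n}(X_n),\qquad \widetilde{\mathbb H}=\bigoplus_{n\ge0} H_T^{2n+2}(Y_n),\qquad |0\rangle=[C]\in H_T^2(Y_0).$$

**Fixed points.** The fixed points of $X_n$ are the subschemes $\xi_\lambda$ with ideals $(w^{\lambda_1},zw^{\lambda_2},\dots)$, for $\lambda\vdash n$. Those of $Y_n$ are the pairs $\xi_{\lambda\mu}=(\xi_\lambda,\xi_\mu)$ with $\lambda\nearrow\mu$, meaning that $\mu$ is $\lambda$ with one box added. Put $[\lambda,\mu]=t^{-n-1}[\xi_{\lambda\mu}]$.

Let $c(\mu/\lambda)$ be the content (column minus row) of the added box. It is the weight of the corresponding monomial. Let $h(\lambda)$ be the product of the hook lengths of $\lambda$. Give $\widetilde{\mathbb H}$ the orthogonal sum of the forms
$$\langle \alpha,\beta\rangle=(-1)^{n+1}\sum_{q\in Y_n^T}\frac{\alpha|_q\,\beta|_q}{e(T_qY_n)}.$$

**Operators.** For $k\ge1$, consider the following closed sets.

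- $Q_k\subset X_{n+k}\times X_n$ consists of the pairs $\xi\supset\eta$ that differ at a single point $s\in C$.
- $\widetilde Q_k\subset Y_{n+k}\times Y_n$ consists of the $((\xi,\xi'),(\eta,\eta'))$ with equal marked points, $(\xi,\eta)\in Q_k$ and $\xi'\supset\eta'$.
- $R\subset Y_{n+1}\times Y_n$ consists of the $((\xi,\xi'),(\eta,\eta'))$ with equal marked points and $\xi=\eta'$.

Each is proper over the first factor. Their fundamental classes, used as correspondences, define Nakajima's operator $\mathfrak a_{-k}$ on $\mathbb H$ and Li and Qin's operators $\tilde{\mathfrak a}_{-k}$ and $\tilde{\mathfrak t}$ on $\widetilde{\mathbb H}$, respectively. Let $\tilde{\mathfrak a}_k$ be the adjoint of $\tilde{\mathfrak a}_{-k}$, and let $\tilde{\mathfrak a}_0=0$. For a partition $\gamma$, put $\tilde{\mathfrak a}_{-\gamma}=\prod_j\tilde{\mathfrak a}_{-\gamma_j}$.

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the ring of symmetric functions with the Hall form [Ma]. The Schur functions $s_\lambda$ are orthonormal, $p_\gamma=\sum_\lambda\chi^\lambda(\gamma)s_\lambda$, and $z_\gamma=\langle p_\gamma,p_\gamma\rangle$. Extend the form to $\Lambda[v]$ by $\langle Fv^i,F'v^j\rangle=\delta_{ij}\langle F,F'\rangle$.

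**Theorem.**

**(A)** *There is an isometric isomorphism $\Lambda[v]\cong\widetilde{\mathbb H}$, sending $1$ to $|0\rangle$, under which*
$$\tilde{\mathfrak t}=v,\qquad \tilde{\mathfrak a}_{-k}=p_k,\qquad \tilde{\mathfrak a}_k=k\,\partial/\partial p_k\qquad(k\ge1).$$
*Hence the $\tilde{\mathfrak a}_k$ and $\mathrm{Id}$ span a Heisenberg algebra $\tilde{\mathfrak h}$, with $[\tilde{\mathfrak a}_k,\tilde{\mathfrak a}_l]=k\delta_{k,-l}\mathrm{Id}$. The space $\widetilde{\mathbb H}$ is a representation of $\mathbb C[u^{-1}]\otimes\tilde{\mathfrak h}$ in which $u^{-1}$ acts via $\tilde{\mathfrak t}$. It has highest weight vector $|0\rangle$ and basis $\{\tilde{\mathfrak t}^{\,i}\tilde{\mathfrak a}_{-\gamma}|0\rangle\}$.*

**(B)** *For $\lambda\nearrow\mu$ and $i+|\gamma|=|\lambda|$, put*
$$\Gamma^{\lambda\mu}_{i,\gamma}=\sum_{\kappa_0\nearrow\cdots\nearrow\kappa_i=\lambda\nearrow\kappa_{i+1}=\mu}\frac{\chi^{\kappa_0}(\gamma)}{(c_2-c_1)\cdots(c_{i+1}-c_i)},\qquad c_j=c(\kappa_j/\kappa_{j-1}),$$
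*where the denominator is $1$ if $i=0$. Then*
$$\tilde{\mathfrak t}^{\,i}\tilde{\mathfrak a}_{-\gamma}|0\rangle=\sum_{\lambda\nearrow\mu}\frac{\Gamma^{\lambda\mu}_{i,\gamma}}{h(\mu)}[\lambda,\mu],\qquad [\lambda,\mu]=h(\lambda)\sum_{i,\gamma}\frac{\Gamma^{\lambda\mu}_{i,\gamma}}{z_\gamma}\,\tilde{\mathfrak t}^{\,i}\tilde{\mathfrak a}_{-\gamma}|0\rangle .$$

### Previous work

Part (A) contains Theorem 1.1 of Li and Qin [LQ1]. Part (B) makes explicit their Theorem 1.2, which asserts that an algorithm for the first expansion exists.

Their proof of Theorem 1.1 adapts the case-by-case commutator computations of [LQ2], with a constant taken from Nakajima's relations, and then uses a generating function for Betti numbers. Their proof of Theorem 1.2 uses a third basis, two geometric Pieri rules, a double induction, a four-case computation of tangent weights, and a triangular factorization of a Gram matrix. I know of no other complete proof.

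Several later results are close to parts of our argument.

- Jiang [Ji, Cor. 5.4] decomposed the Chow groups of $Y_n$ by a projectivization formula.
- Neguţ [Ne] used $R$ to factor Nakajima's operators. That idea underlies Proposition 4.
- Mickler and Moll [MM] compared $\Lambda[v]$ with the cohomology of $Y_n$.
- Mickler [Mi, Lemma 1.2, Thm. 1.6], building on work of Jiang and Neguţ, gives $K$-theoretic analogues of (5) and Proposition 2 at generic torus parameters.
- Path sums of the form $\Gamma$ occur in Strahov's generalized characters [St].

As far as I know, these works do not treat the correspondences $\widetilde Q_k$.

### What is new

The contribution is the short proof, together with the closed formula for Li and Qin's basis. One exact sequence gives both the tangent weights and the matrix of $\tilde{\mathfrak t}$ (§3). Partial fractions give the isometry with $\Lambda[v]$ (§4). A support argument identifies the creation operators (§5). The annihilation operators are then determined as adjoints, so they need no geometry. We use no result of [LQ1], [LQ2] or the later works just listed, and we do not assume Nakajima's relations.

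## 2. Preliminaries

We use localization, the excess intersection formula [Fu, Thm. 6.3], and convolution of correspondences [CG, §2.7], all equivariantly. We also use the following classical facts.

**Geometry.** The varieties $X_n$ and $Y_n$ are smooth and irreducible, of dimensions $2n$ and $2n+2$. We have $e(T_{\xi_\lambda}X_n)=(-1)^nh(\lambda)^2t^{2n}$ and $\dim Q_k=2n+k$. See [Ch], [Na].

Let $\mathcal I$ be the universal ideal on $X_n\times S$. The map $(f,\rho)$ identifies $Y_n$ with the scheme $\mathbb P(\mathcal I)$ of rank one quotients [ES, Lemma 3.1]. Under this identification, $\mathcal O(1)$ is the line bundle $L$ with fibres $I_\xi/I_{\xi'}$.

The loci $M_{\ell+1}\subset X_{\ell+1}$ and $N_\ell\subset Y_\ell$ of objects supported at the origin are irreducible of dimension $\ell$ [ES, §1 and Prop. 2.3].

**Hook products.** Fix a partition $\mu$. Let $x$ and $y$ run over the contents of its addable and removable boxes, respectively. These integers are all distinct, and there is one more $x$ than $y$. Kerov's identities [Ke] are
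$$G(u):=\frac{\prod_y(u-y)}{\prod_x(u-x)}=\sum_{\nu:\,\mu\nearrow\nu}\frac{h(\mu)/h(\nu)}{u-c(\nu/\mu)},\qquad -G'\big(c(\mu/\lambda)\big)=\frac{h(\lambda)}{h(\mu)}\quad(\lambda\nearrow\mu).\tag{1}$$
Both come from telescoping the ratio of hook products along the row and column of the box in question.

**Multiplication by $p_k$.** With $c_j=c(\kappa_j/\kappa_{j-1})$,
$$p_ks_\lambda=\sum_{\lambda=\kappa_0\nearrow\cdots\nearrow\kappa_k}\frac{s_{\kappa_k}}{(c_2-c_1)\cdots(c_k-c_{k-1})}.\tag{2}$$
Indeed, by Frobenius's formula, the coefficient of $s_\mu$ on the left is the trace of $(1\,2)(2\,3)\cdots(k-1\ k)$ on the skew representation $\mu/\lambda$. In Young's orthogonal form [VO], this representation has a basis of standard tableaux, that is, of chains from $\lambda$ to $\mu$. The transposition $(j\ j+1)$ has diagonal entry $1/(c_{j+1}-c_j)$, and its only other entry exchanges $j$ and $j+1$. A nonempty product of distinct adjacent transpositions is never the identity, so only diagonal entries contribute to the trace.

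**Fixed-point bases.** Dilations contract $\operatorname{Sym}^{n+1}S$ to a point, and $Y_n$ is proper over it. So $Y_n$ has the cohomology of the central fibre $N_n$, which vanishes above degree $2n$. By the Gysin sequence, $t:H_T^i(Y_n)\to H_T^{i+2}(Y_n)$ is bijective for $i\ge2n$. The same holds for $X_n$. By localization, the classes
$$s_\lambda:=\frac{[\xi_\lambda]}{h(\lambda)\,t^{|\lambda|}},\qquad e_{\lambda\mu}:=\frac{[\lambda,\mu]}{h(\mu)}$$
therefore form bases of $\mathbb H$ and $\widetilde{\mathbb H}$. The second basis is orthogonal. We use the first to identify the vector spaces $\mathbb H$ and $\Lambda$.

**A dimension count.** Let $D^j\subset Y_{n+j}\times Y_n$ consist of the $((\xi,\xi'),(\eta,\eta'))$ with the same marked point $p$ and with $\xi=\eta$ away from $p$. Let $D^j_\ell$ be the part where $\eta$ has length $\ell$ at $p$. It is the bijective image of a dense open subset of $S\times X_{n-\ell}\times N_{\ell+j}\times N_\ell$. So it is irreducible, and
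$$\dim D^j_\ell=2n+j+2,\qquad \dim\big(D^j_\ell\cap\{p\in C\}\big)=2n+j+1.\tag{3}$$

We have $D^1_0\subset R\subset D^1$. For $\ell\ge1$, the condition $\xi=\eta'$ cuts out a proper closed subset of $D^1_\ell$, because $M_{\ell+1}$ is not a point. Hence $\dim R=2n+3$, and its only component of that dimension is the closure of $D^1_0$.

## 3. The translation operator is a Cauchy matrix

Put $\iota=-tf^*:\mathbb H\to\widetilde{\mathbb H}$, so that $\iota(1)=|0\rangle$.

**Proposition 1.** *We have $\langle e_{\lambda\mu},e_{\lambda\mu}\rangle=h(\lambda)/h(\mu)$, and*
$$\iota s_\mu=\sum_{\nu:\,\mu\nearrow\nu}e_{\mu\nu},\qquad \tilde{\mathfrak t}\,e_{\lambda\mu}=\sum_{\nu:\,\mu\nearrow\nu}\frac{e_{\mu\nu}}{c(\nu/\mu)-c(\mu/\lambda)},\qquad g_*e_{\lambda\mu}=s_\mu .$$

*Proof.* The last formula is immediate. For the others, let $n=|\mu|$, $B=X_n\times S$ and $b=(\xi_\mu,0)$. Consider
$$\sigma=(f,\rho):Y_n\to B,\qquad \tau=(g,\rho):Y_{n-1}\to B.$$

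*A resolution of $\mathcal I$.* Let $V$ be the rank $n$ bundle on $B$ with fibre $\mathbb C[w,z]/I_\xi$ at $(\xi,p)$. Its commuting endomorphisms $w-w(p)$ and $z-z(p)$ give the Koszul resolution
$$0\to V\to V^{\oplus2}\to V\to\mathcal O_B/\mathcal I\to0.$$
The middle summands are twisted by the characters of $w$ and $z$. The left term needs no twist, since $wz$ is invariant.

Adjoining the section $1$ of $V$ gives a surjection $V^{\oplus2}\oplus\mathcal O_B\to V$. Its kernel $K$ is a bundle of rank $n+1$. Projecting $K$ to $\mathcal O_B$ gives the exact sequence
$$0\to V\xrightarrow{\ \phi\ }K\to\mathcal I\to0.$$
Thus $Y_n=\mathbb P(\mathcal I)$ is the zero scheme in $\mathbb P(K)$ of the section of $V^\vee(1)$ induced by $\phi$. It has the expected codimension $n$. In equivariant $K$-theory, therefore,
$$TY_n-\sigma^*TB=\sigma^*(K-V)^\vee\otimes L-1.$$

*Tangent weights.* The cokernel of $\phi$ at $b$ is $I_{\xi_\mu}/(w,z)I_{\xi_\mu}$, whose monomial basis is given by the addable boxes of $\mu$. The kernel is the subspace of $V_b$ killed by $w$ and $z$, whose monomial basis is given by the removable boxes. For $x=c(\nu/\mu)$, taking the residue in (1) gives
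$$\frac{e(T_bB)}{e(T_{\xi_{\mu\nu}}Y_n)}=\frac{\prod_y(x-y)}{\prod_{x'\ne x}(x-x')}=\frac{h(\mu)}{h(\nu)}.\tag{4}$$
So $e(T_{\xi_{\mu\nu}}Y_n)=(-1)^{n+1}h(\mu)h(\nu)t^{2n+2}$, which proves the formula for the pairing. By localization and (4),
$$-t^2f^*[\xi_\mu]=\sigma^*[b]=\sum_\nu\frac{h(\mu)}{h(\nu)}[\xi_{\mu\nu}],$$
which proves the formula for $\iota$.

*Translation.* Let $n\ge1$. The fibre product $Y_n\times_BY_{n-1}=\mathbb P(\tau^*\mathcal I)$ has underlying set $R$, of dimension $2n+1$. It is cut out in the smooth $3n$-fold $\mathbb P(\tau^*K)$ by the pullback of the section above.

On $Y_{n-1}$, the line subbundle $L\subset\tau^*V$ is killed by $w-w(p)$ and $z-z(p)$, hence by $\phi$. So the pulled-back section lies in the subbundle $(\tau^*V/L)^\vee(1)$. The rank $n-1$ of this subbundle equals the codimension of $R$. The fibre product is therefore regularly embedded with this normal bundle, and the excess bundle is $L^\vee(1)$.

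The fibre product is also generically reduced. Indeed, over the pairs $(\eta,\eta')$ with $p\notin\eta$, the sheaf $\tau^*\mathcal I$ has constant rank two, so $D^1_0$ is a $\mathbb P^1$-bundle over a smooth variety. Thus the cycle of the fibre product is $[R]$.

Let $\mathsf c$ denote multiplication by $c_1(L)$ on each $Y_m$. The excess intersection formula now reads
$$\sigma^*\tau_*=\mathsf c\,\tilde{\mathfrak t}-\tilde{\mathfrak t}\,\mathsf c.\tag{5}$$
Apply this to $e_{\lambda\mu}$. The left side gives $\sigma^*[b]/(h(\mu)t^n)=t\sum_\nu e_{\mu\nu}$. The class $\tilde{\mathfrak t}e_{\lambda\mu}$ is supported on $\sigma^{-1}(b)$, so it has the form $\sum_\nu r_\nu e_{\mu\nu}$. The right side then gives
$$t\sum_\nu\big(c(\nu/\mu)-c(\mu/\lambda)\big)\,r_\nu\, e_{\mu\nu}.$$
Comparing coefficients finishes the proof. ∎

## 4. The isometry

**Proposition 2.** *The map $\Psi:\Lambda[v]\to\widetilde{\mathbb H}$, $Fv^i\mapsto\tilde{\mathfrak t}^{\,i}\iota F$, is an isometric isomorphism.*

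*Proof.* Fix $\mu$. For $x=c(\nu/\mu)$, write $m_x=\langle e_{\mu\nu},e_{\mu\nu}\rangle=h(\mu)/h(\nu)$. By (1), $G(u)=\sum_xm_x/(u-x)$. Letting $u\to\infty$ gives $\sum_xm_x=1$. For distinct removable contents $y=c(\mu/\lambda)$ and $y'$, we have
$$\sum_x\frac{m_x}{x-y}=-G(y)=0,\qquad \sum_x\frac{m_x}{(x-y)(x-y')}=\frac{G(y')-G(y)}{y-y'}=0,$$
$$\sum_x\frac{m_x}{(x-y)^2}=-G'(y)=\frac{h(\lambda)}{h(\mu)}.$$

By Proposition 1, these identities say that $\iota s_\mu$ and the $\tilde{\mathfrak t}e_{\lambda\mu}$ are mutually orthogonal, with the same nonzero squares as $s_\mu$ and the $e_{\lambda\mu}$. Their number equals the number of addable boxes, so they form a basis of the span of the $e_{\mu\nu}$.

Summing over $\mu$, we see that $\iota$ and $\tilde{\mathfrak t}$ preserve the forms and that $\widetilde{\mathbb H}=\iota\Lambda\oplus\tilde{\mathfrak t}\widetilde{\mathbb H}$ is an orthogonal decomposition. Since $\tilde{\mathfrak t}$ raises $n$ by one, iteration gives the orthogonal decomposition $\widetilde{\mathbb H}=\bigoplus_i\tilde{\mathfrak t}^{\,i}\iota\Lambda$. ∎

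## 5. The creation operators

The next proof uses Nakajima's method of supports [Na, Ch. 8]. Modifications at different points of $S$ commute, and by (3) the locus where the two points meet is too small to contribute.

**Proposition 3.** *For $k\ge1$,*
$$\tilde{\mathfrak a}_{-k}f^*=f^*\mathfrak a_{-k},\qquad \tilde{\mathfrak a}_{-k}\tilde{\mathfrak t}=\tilde{\mathfrak t}\,\tilde{\mathfrak a}_{-k},\qquad \mathfrak a_{-k}g_*=g_*\tilde{\mathfrak a}_{-k}.$$

*Proof.* In the three cases, let $E$ be the graph of $f$, the set $R$, or the graph of $g$, and let $j=k$, $k+1$, or $k$. The ambient spaces of the composites are $Y_{n+k}\times X_n$, $Y_{n+k+1}\times Y_n$ and $X_{n+k+1}\times Y_n$. Both sides of each identity are given by convolution classes of complex dimension $d=2n+j+2$. These classes live on the union $W$ of the two set-theoretic composites, which is proper over the first factor.

A point of $W$ determines a marked point $p$ and a point $s\in C$ at which length $k$ is added. The locus $s=p$ lies in $D^j\cap\{p\in C\}$ in the second case. In the other two cases it lies in the image of this set under $\mathrm{id}\times f$ or $g\times\mathrm{id}$. By (3), it has dimension less than $d$.

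At a point with $s\ne p$, choose disjoint analytic open sets $U,U'\subset S$, with $p\in U$ and all other support points, including $s$, in $U'$. Each Hilbert scheme involved splits locally as a Hilbert scheme or incidence Hilbert scheme of $U$, times a Hilbert scheme of $U'$. The intermediate point of either composite also lies in such a chart, since it is supported in $U\cup U'$ and its lengths there are forced.

In these charts, $E$ is $E\times(\text{diagonal})$, while $Q_k$ and $\widetilde Q_k$ are $(\text{diagonal})\times Q_k$. Convolution with a diagonal is the identity. So $W$ is locally $E\times Q_k$, of dimension at most $d$, and both convolution classes restrict to $[E]\times[Q_k]$.

Thus $\dim W\le d$, and the equivariant Borel–Moore group $H^T_{2d}(W)$ has the $d$-dimensional components of $W$ as a basis. Each such component meets the locus $s\ne p$, where the two classes have equal coefficients. So the classes are equal. ∎

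The following result about ordinary Hilbert schemes is due to Nakajima and Vasserot (see [Va]). It follows quickly from what we have already proved.

**Proposition 4.** *On $\mathbb H=\Lambda$, the operator $\mathfrak a_{-k}$ is multiplication by $p_k$.*

*Proof.* By Proposition 1 and (2), the operator $g_*\tilde{\mathfrak t}^{\,l-1}\iota$ is multiplication by $p_l$. By Proposition 3, $\mathfrak a_{-k}$ commutes with all these operators. So it is multiplication by $\mathfrak a_{-k}(1)=[Z]$, where $Z\subset X_k$ is the locus of subschemes supported at one point of $C$.

The variety $Z\cong C\times M_k$ is irreducible of dimension $k$. The class $p_k=g_*\tilde{\mathfrak t}^{\,k-1}[C]$ has dimension $k$ and is supported on $Z$. Hence it is a scalar multiple of $[Z]$.

Near $\xi_{(k)}$, the variety $Z$ is the affine space of ideals
$$(w^k,\ z-b_0-b_1w-\dots-b_{k-1}w^{k-1}),$$
with tangent weights $1,\dots,k$. By localization, $s_{(k)}=[\xi_{(k)}]/(k!\,t^k)$ has coefficient $1$ in $[Z]$. It also has coefficient $1$ in $p_k$. Hence $[Z]=p_k$. ∎

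## 6. Proof of the theorem

**(A)** Use the isometry $\Psi$ of Proposition 2. By definition, $\Psi(1)=|0\rangle$ and $\tilde{\mathfrak t}$ corresponds to $v$. Propositions 3 and 4 give
$$\tilde{\mathfrak a}_{-k}\,\tilde{\mathfrak t}^{\,i}\iota F=\tilde{\mathfrak t}^{\,i}\iota(p_kF),$$
so $\tilde{\mathfrak a}_{-k}$ corresponds to $p_k$. Its adjoint $\tilde{\mathfrak a}_k$ corresponds to the Hall adjoint of $p_k$, which is $k\,\partial/\partial p_k$.

These operators satisfy the Heisenberg relations and commute with $v$. Hence $u^{-i}\otimes a\mapsto\tilde{\mathfrak t}^{\,i}a$ is a representation of $\mathbb C[u^{-1}]\otimes\tilde{\mathfrak h}$. The vector $1$ is killed by every $v^i\,\partial/\partial p_k$, and the monomials $v^ip_\gamma$ form a basis of $\Lambda[v]$. This proves (A).

**(B)** By (A),
$$\tilde{\mathfrak t}^{\,i}\tilde{\mathfrak a}_{-\gamma}|0\rangle=\tilde{\mathfrak t}^{\,i}\iota p_\gamma=\sum_{\kappa_0}\chi^{\kappa_0}(\gamma)\,\tilde{\mathfrak t}^{\,i}\iota s_{\kappa_0}.$$
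By Proposition 1, this equals $\sum_{\lambda\nearrow\mu}\Gamma^{\lambda\mu}_{i,\gamma}e_{\lambda\mu}$, which is the first formula. These basis vectors are orthogonal with squares $z_\gamma$, and their pairings with $[\lambda,\mu]$ are $h(\lambda)\Gamma^{\lambda\mu}_{i,\gamma}$. The second formula follows. ∎

## References

[CG] N. Chriss and V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[Ch] J. Cheah, Cellular decompositions for nested Hilbert schemes of points, *Pacific J. Math.* 183 (1998), 39–90.

[ES] G. Ellingsrud and S. A. Strømme, An intersection number for the punctual Hilbert scheme of a surface, *Trans. Amer. Math. Soc.* 350 (1998); arXiv:alg-geom/9603015.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Ji] Q. Jiang, On the Chow theory of projectivizations, arXiv:1910.06730.

[Ke] S. Kerov, Anisotropic Young diagrams and Jack symmetric functions, *Funct. Anal. Appl.* 34 (2000); arXiv:math/9712267.

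[LQ1] W.-P. Li and Z. Qin, Equivariant cohomology of incidence Hilbert schemes and loop algebras, arXiv:0802.1673.

[LQ2] W.-P. Li and Z. Qin, Incidence Hilbert schemes and infinite dimensional Lie algebras, arXiv:math/0606504.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995, Chapter I.

[Mi] R. Mickler, Nazarov–Sklyanin Lax operators at higher rank, arXiv:2611.20373.

[MM] R. Mickler and A. Moll, Spectral theory of the Nazarov–Sklyanin Lax operator, *SIGMA* 19 (2023), 063; arXiv:2211.01586.

[Na] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, Amer. Math. Soc., 1999.

[Ne] A. Neguţ, The Chow of $S^{[n]}$ and the universal subscheme, arXiv:1912.03287.

[St] E. Strahov, Generalized characters of the symmetric group, arXiv:math/0605029.

[Va] E. Vasserot, Sur l'anneau de cohomologie du schéma de Hilbert de $\mathbb C^2$, *C. R. Acad. Sci. Paris Sér. I* 332 (2001), 7–12.

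[VO] A. M. Vershik and A. Yu. Okounkov, A new approach to the representation theory of the symmetric groups. II, arXiv:math/0503040.
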